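\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Superlinear elliptic systems on $\R^d$ with\\ finitely many localized radial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superlinear subcritical field equation on $\R^d$ has infinitely many localized radial solutions if its potential is even. For scalar equations evenness can be dropped, because solutions can be found by counting zeros. In this paper we prove that for systems it cannot. For every dimension $d\ge3$ and every number of components $q\ge2$, we construct a smooth autonomous gradient system of subcritical growth which satisfies the Ambrosetti-Rabinowitz condition and has only finitely many localized radial solutions. If that condition is required only at large amplitude, the system can be chosen to have exactly one nonzero such solution. The proofs rest on an a priori bound: every radial solution with large initial value is eventually confined to a channel which avoids the rest state.
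\end{abstract}

\section{Introduction}

One of the basic facts about the scalar field equation
\[
\Delta U-U+f(U)=0,\qquad U=U(x)\in\R,\quad x\in\R^d,
\]
with $f$ superlinear and subcritical, is that its ground state is followed by an infinite sequence of radial excited states. For odd $f$ these are obtained from minimax theory \cite{AR,Strauss,BL2}. Oddness is not essential. Under various structural hypotheses which do not include it, there are radial solutions with any prescribed number of zeros, as was shown by dynamical systems methods \cite{JK}, by shooting \cite{MTW} and by Nehari's method \cite{BW}.

For systems, zeros can no longer be counted and the two approaches part ways. Consider
\begin{equation}\label{eq:pde}
\Delta U-U+\nabla F(U)=0,\qquad U=U(x)\in\R^q,\quad x\in\R^d,
\end{equation}
where $d\ge3$. With $2^*=2d/(d-2)$, the usual hypotheses are:
\begin{itemize}
\item[(F1)] $F(0)=0$ and $\nabla F(u)=o(|u|)$ as $u\to0$;
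\item[(F2)] $|\nabla F(u)|\le C(1+|u|^{m-1})$ for some $m\in(2,2^*)$;
\item[(F3)] $0<\theta F(u)\le u\cdot\nabla F(u)$ for some $\theta>2$ and all large $|u|$;
\item[(F4)] $0\le\theta F(u)\le u\cdot\nabla F(u)$ for some $\theta>2$ and all $u$.
\end{itemize}
A ground state exists under much weaker assumptions \cite{BrezisLieb}, and it is radial \cite{BJM}. If $F$ is even and satisfies (F1)--(F4), then the symmetric mountain pass theorem \cite{AR} and the compactness of radial embeddings \cite{Strauss} give infinitely many radial solutions, for any $q$.

Whether superlinear problems need symmetry in order to have infinitely many solutions is a classical question. It led to the perturbation methods of \cite{BB,Struwe,Rab,BaL,Bolle}, which still require the leading part of the potential to be even. For radial solutions of \eqref{eq:pde} with $q\ge2$, the question has, as far as we know, remained undecided. We are aware neither of a general result providing a second radial solution, nor of an example having only finitely many.

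In this paper we show that evenness cannot be dropped as soon as $q\ge2$. Writing $U(x)=u(|x|)$ and $G(u)=F(u)-\frac12|u|^2$, we are led to
\begin{equation}\label{eq:ode}
u''+\frac{d-1}{r}u'+\nabla G(u)=0,\qquad u(0)=a,\quad u'(0)=0.
\end{equation}
We call the solutions of \eqref{eq:ode} \emph{regular}. A \emph{bound state} is a nonzero regular solution with $u(r)\to0$ as $r\to\infty$. Every nonzero radial $H^1$ solution of \eqref{eq:pde} is a bound state.

Let us describe the construction. We split $u=(v,w)\in\R\times\R^{q-1}$ and build a potential which is very steep in all directions except that of the positive $v$-axis. In the channel $\{|w|\le1\}$ the equations for $v$ and $w$ are uncoupled. A solution with large initial value passes through three stages.

For very small $r$, the steep part of the potential pushes $v$ to a positive value comparable to $|a|$, whatever the direction of $a$. This one-sided effect is reminiscent of the problem of Ambrosetti and Prodi \cite{AP}, and it is incompatible with evenness. Next, $v$ stays large while $w$ loses energy. Finally $v$ oscillates, but it crosses the region where the equations are coupled too quickly to excite $w$ again. We control these stages with Pohozaev's identity \cite{Poh}.

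The outcome is that all large solutions end in the channel. We then create a strict local maximum of the potential outside the channel, and translate it to the origin. No large solution can converge to it. We use this a priori bound in two ways.

\begin{example}\label{ex:AR}
Our first system satisfies all the hypotheses of the symmetric mountain pass argument recalled above, except evenness. See Section~\ref{sec:AR} for the proof.
\begin{theorem}\label{thm:AR}
Let $d\ge3$ and $q\ge2$. There exists $F\in C^\infty(\R^q)$ satisfying \textup{(F1)--(F4)} for which \eqref{eq:pde} has only finitely many bound states.
\end{theorem}
\end{example}

\begin{example}\label{ex:one}
If superlinearity is imposed only at large amplitude, then even the first radial excited state may be missing. See Section~\ref{sec:one} for the proof.
\begin{theorem}\label{thm:one}
Let $d\ge3$, $q\ge2$ and $\theta\in(2,2^*)$. There exists $F\in C^\infty(\R^q)$ satisfying \textup{(F1)}, \textup{(F2)}, and \textup{(F3)} with this $\theta$, for which \eqref{eq:pde} has exactly one bound state. Moreover, the origin is the only critical point of $G$ in $\{G\ge0\}$.
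\end{theorem}
Since $\theta$ is arbitrary, the exponents in the resulting bounds $C^{-1}|u|^\theta\le F(u)\le C|u|^m$, valid for large $|u|$, can be as close as one wishes.
\end{example}

\begin{remark}[\bf Scope of the results]
Both theorems concern radial solutions, and we make no claim about nonradial ones. Our exponent $m$ is close to $2^*$. The proof uses this, and it does not cover $d=2$.
\end{remark}

Section~\ref{sec:local} describes the solutions which converge to the rest state. Section~\ref{sec:trap} contains the construction of the potential and the a priori bound, one estimate being postponed to Appendix~\ref{app}. The two examples are treated in Section~\ref{sec:app}.

\section{Local description of the stable manifold}\label{sec:local}

For $G\in C^2(\R^q)$, problem \eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:int}
r^{d-1}u'(r)=-\int_0^r\nabla G(u(s))\,s^{d-1}\,ds,\qquad u(0)=a.
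\end{equation}
It has a unique solution, which is global if $G$ is bounded below or $\nabla G$ is bounded. On bounded intervals the solution depends continuously on $a$ and on $\nabla G$ (with respect to locally uniform convergence), and smoothly on smooth parameters. Its energy $E=\frac12|u'|^2+G(u)$ satisfies
\begin{equation}\label{eq:energy}
E'=-\frac{d-1}{r}|u'|^2 .
\end{equation}
For $\rho\ge2$ we write $J_\rho=[\rho,\rho+4\log\rho]$.

\begin{lemma}\label{lem:diss}
Let $u$ be a global regular solution along which $E$ is bounded below and $D^2G$ is bounded. Then there are $\rho_j\to\infty$ such that
\[
\sup_{J_{\rho_j}}\bigl(|u'|+|\nabla G(u)|\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Put $t_1=2$ and $t_{j+1}=t_j+4\log t_j$. Then $t_j=O(j\log j)$, so $\sum t_{j+1}^{-1}=\infty$. By \eqref{eq:energy}, $\sum t_{j+1}^{-1}\int_{J_{t_j}}|u'|^2<\infty$. Hence $\int_{J_{t_j}}|u'|^2\to0$ along a subsequence.

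Differentiating \eqref{eq:ode} shows that $u'$ solves a linear second-order system whose coefficients are bounded for $r\ge2$. Therefore $|u'|+|u''|$ is bounded on each unit interval by a constant times the $L^2$ norm of $u'$ on that interval. The claim now follows from \eqref{eq:ode}.
\end{proof}

We say that $G$ is \emph{normalized} if $G(u)=-\frac12|u|^2$ on some ball $|u|\le\eta$. In this ball the equation is linear. Let $\cI$ and $\cK$ be positive radial solutions of $\Delta y=y$, the first regular at $0$ and the second decreasing to zero at infinity. The standard expansion $\cI'/\cI=1-\frac{d-1}{2r}+O(r^{-2})$ of modified Bessel functions lets us fix $\rho_0\ge2$ such that
\begin{equation}\label{eq:rho0}
\frac12\le\frac{\cI'(\rho)}{\cI(\rho)}\le1-\frac1{2\rho}
\quad\text{and}\quad
e^{-(r-\rho)/2}<\frac1{2r}
\end{equation}
whenever $\rho\ge\rho_0$ and $r\ge\rho+4\log\rho$.

We call a solution \emph{captured at $\rho$} if $\rho\ge\rho_0$ and $|u|+|u'|<\eta$ on $J_\rho$. This is an open condition. The next proposition replaces convergence at infinity by a boundary condition on the stable manifold at a finite radius. Such a projected boundary value problem is used for radial elliptic systems in \cite{BHL}. In our case the manifold is explicit.

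\begin{proposition}\label{prop:capture}
Let $G$ be normalized and let $u$ be a global regular solution.
\begin{enumerate}
\item[(a)] If $u$ is captured at $\rho$, then the following are equivalent:
\[
\textup{(i) } u(r)\to0,\qquad \textup{(ii) } E\ge0\text{ on }[0,\infty),\qquad
\textup{(iii) } u'(\rho)=\frac{\cK'(\rho)}{\cK(\rho)}u(\rho).
\]
When they hold, $|u|<\eta$ on $[\rho,\infty)$.
\item[(b)] Assume that
\begin{equation}\label{eq:N}
\nabla G(z_j)\to0\ \text{ and }\ G(z_j)\to\ell\in[0,\infty)\quad\text{imply}\quad z_j\to0 .
\end{equation}
If $E\ge0$ on $[0,\infty)$ and $D^2G$ is bounded along $u$, then $u$ is captured at some $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (iii) holds, then $u(r)=u(\rho)\cK(r)/\cK(\rho)$ for $r\ge\rho$. This gives (i) and the last claim of (a). Since $E$ is nonincreasing and $E\ge G(u)$, (i) implies (ii), whether or not $u$ is captured.

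Assume (ii), and suppose that there is a first $\bar r>\rho$ with $|u(\bar r)|=\eta$. Then $\bar r>\rho+4\log\rho$. Put $y=\cI'/\cI$. The vector $r^{d-1}\cI\,(u'-yu)$ is constant on $[\rho,\bar r]$, so \eqref{eq:rho0} gives
\[
|u'(\bar r)|\le y(\bar r)\eta+\eta\,e^{-(\bar r-\rho)/2}<\eta .
\]
Thus $E(\bar r)<0$, a contradiction. Hence $u$ is a bounded solution of the linear equation on $[\rho,\infty)$, which is (iii).

Part (b) follows from Lemma~\ref{lem:diss} and \eqref{eq:N}, because $G(u)=E-\frac12|u'|^2$ converges uniformly on $J_{\rho_j}$ to $\lim E\ge0$.
\end{proof}

\section{The trapping argument}\label{sec:trap}

Throughout this section $2<\mu<m<2^*\le6$, and
\[
\alpha=\frac{d-2}2,\qquad \beta=d-\alpha m,\qquad\lambda=d-\alpha\mu,
\]
so that $0<\beta<\lambda<2$. Taking $m$ close to $2^*$ means taking $\beta$ small.

We shall use the following identities several times. If $y''+\frac{d-1}ry'+\nabla Y(y)=f$, then
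\[
E_y=\tfrac12|y'|^2+Y(y)\qquad\text{and}\qquad P_y=r^dE_y+\alpha r^{d-1}y\cdot y'
\]
satisfy
\begin{subequations}
\begin{align}
E_y'&=-\frac{d-1}r|y'|^2+f\cdot y',\label{eq:Ey}\\
P_y'&=r^{d-1}\bigl(d\,Y(y)-\alpha\, y\cdot\nabla Y(y)\bigr)+r^{d-1}f\cdot(ry'+\alpha y).\label{eq:Py}
\end{align}
\end{subequations}

\subsection{Construction of the potential}

Fix a smooth nondecreasing function $\psi$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Fix also $\chi\in C_c^\infty((-2,2))$ with
\[
\chi\ge0,\qquad\chi'<1,\qquad\chi'\le0\text{ on }[-1,\infty),\qquad\chi'(0)<0 .
\]
For $u=(v,w)\in\R\times\R^{q-1}$, with $v_\pm=\max(\pm v,0)$, define
\begin{gather*}
V(v)=\psi(|v|)\Bigl(\frac{v_+^\mu}\mu+\frac{v_-^m}m\Bigr),\qquad W(w)=\psi(|w|)\frac{|w|^m}m,\\
G_0(u)=V(v)+W(w)+\psi(|w|-1)\,|w|^m\chi\bigl(v/|w|\bigr).
\end{gather*}
Terms containing $\chi(v/|w|)$ are understood to vanish at $w=0$. The function $G_0$ is smooth and coercive. Since $\psi$ is nondecreasing, we have
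\begin{equation}\label{eq:star}
w\cdot\nabla W\ge mW,\qquad u\cdot\nabla G_0\ge\mu G_0>0\quad\text{for }u\ne0 .
\end{equation}
In particular, $0$ is the only critical point of $G_0$. Moreover, $|\nabla G_0|\le C(1+G_0^{1-1/m})$ and $G_0/|u|^2\to\infty$. Hence, for every $c\in\R^q$ and $\theta<\mu$,
\begin{equation}\label{eq:ARc}
\frac{(u-c)\cdot\nabla G_0(u)-\theta G_0(u)}{|u|^2}\to\infty\qquad\text{as }|u|\to\infty .
\end{equation}

The $v$-derivative of the last term of $G_0$ can be positive only where $v<-|w|<-1$, and there it is smaller than $|v|^{m-1}=-V'(v)$. Consequently,
\begin{equation}\label{eq:sign}
\begin{gathered}
\partial_vG_0\le0\ \text{ for }v\le0,\qquad\partial_vG_0\le V'(v)\ \text{ for }v\ge0,\\
\partial_vG_0(0,w)<0\ \text{ for }|w|\ge2 .
\end{gathered}
\end{equation}

At large amplitude $G_0$ is modelled on
\[
H(u)=\frac{v_-^m+|w|^m}m+|w|^m\chi\bigl(v/|w|\bigr).
\]
This function is $C^2$ and positively homogeneous of degree $m$. It vanishes exactly on the half-axis $\{v\ge0,\ w=0\}$. We have $\partial_vH\le0$ everywhere, with strict inequality if $v\le0$ and $u\ne0$. By homogeneity there is $c_0>0$ with
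\begin{equation}\label{eq:push}
-\partial_vH(u)\ge c_0|u|^{m-1}\qquad\text{for }v\le0 .
\end{equation}

\begin{lemma}\label{lem:hom}
Let $u=(v,w)$ be a regular solution for the potential $H$ with $a\ne0$. Then $v$ is nondecreasing and eventually positive, and $E(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:int}, $M(r)=r^{d-1}v'(r)$ is nonnegative and nondecreasing. In particular $v$ is nondecreasing.

Suppose that $v\le0$ on $[0,\infty)$. Then $|v(r)|\ge\int_r^\infty v'\ge M(r)r^{2-d}/(d-2)$, so \eqref{eq:push} gives
\begin{equation}\label{eq:mass}
c_0\int_0^r|u|^{m-1}s^{d-1}\,ds\le M(r)\le(d-2)r^{d-2}|v(r)| .
\end{equation}
Put $\sigma=2/(m-2)$. Since $|u(s)|\ge|v(r)|$ for $s\le r$, we get $|v(r)|\le Cr^{-\sigma}$. The integral in \eqref{eq:mass} is therefore at most $Cr^{d-2-\sigma}$. By \eqref{eq:int}, this gives $|u'(r)|\le Cr^{-1-\sigma}$. As $\sigma(m-1)=\sigma+2$, it also gives $|u|\le Cr^{-\sigma}$ at some point of $[r/2,r]$, and hence at $r$.

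It follows that $|P_u(r)|\le Cr^{d-2-2\sigma}$, which tends to zero because $m<2^*$. On the other hand, \eqref{eq:Py} gives $P_u(r)=\beta\int_0^rH(u)s^{d-1}\,ds$. This is positive and nondecreasing, since $H(a)>0$. The contradiction shows that $v$ becomes positive.

Along the solution $v_-$ and $|w|$ are bounded, and so is $D^2H$. Since $\partial_vH=0$ for $v\ge2|w|$, we also have $mH=u\cdot\nabla H\le C|\nabla H|$ along it. Lemma~\ref{lem:diss} now shows that $E\to0$.
\end{proof}

\subsection{The trapping theorem}

Given $K\ge2$, we call $G\in C^\infty(\R^q)$ \emph{$K$-admissible} if
\[
\operatorname{supp}(G-G_0)\subset\{|u|\le K,\ |w|\ge1\}\qquad\text{and}\qquad|\nabla(G-G_0)|\le K .
\]
For such $G$, equation \eqref{eq:ode} takes the form
\begin{equation}\label{eq:split}
v''+\frac{d-1}rv'+V'(v)=f_1,\qquad w''+\frac{d-1}rw'+\nabla W(w)=f_2 .
\end{equation}
Here $|f_1|+|f_2|\le C|w|^{m-1}$, and $f_1,f_2$ vanish unless $u$ lies in
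\[
\cC=\{|w|\ge1,\ |v|\le K|w|\}.
\]
The quantities $E_v,P_v$ and $E_w,P_w$ refer to the potentials $V$ and $W$ respectively.

\begin{theorem}[\bf Trapping]\label{thm:trap}
Let $\mu\in(2,2^*)$. If $m\in(\mu,2^*)$ is sufficiently close to $2^*$, then for every $K\ge2$ there is $A_0$ with the following property. For every $K$-admissible $G$ and every regular solution with $|a|\ge A_0$:
\begin{enumerate}
\item[(a)] $|w(r)|<1$ for all large $r$;
\item[(b)] if $G=G_0$, there is no $r>0$ with $v(r)=v'(r)=0$ and $|w(r)|\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to consider a sequence of $K$-admissible potentials and initial values with $A=|a|\to\infty$ and $a/A\to\bar a$, and to prove the claims for large $A$. We omit the index. The positive constants $C,c_1,c_2,\dots$ may depend on $K,\mu,m,\bar a$, but not on $A$. Let
\[
r_0=A^{-(m-2)/2},\qquad\text{so that}\qquad r_0^dA^m=r_0^{d-2}A^2=A^\beta .
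\]

\emph{Step 1: the initial push.} The fields $A^{1-m}\nabla G(A\,\cdot)$ converge locally uniformly to $\nabla H$. Hence $A^{-1}u(r_0\,\cdot)$ converges in $C^1_{\rm loc}$ to the regular solution for $H$ with initial value $\bar a$. By Lemma~\ref{lem:hom} there are $b,\tau>0$ such that, with $r_1=\tau r_0$, we have $|u|\le CA$ on $[0,r_1]$ and
\begin{equation}\label{eq:r1}
v(r_1)\ge bA,\qquad -o(A)\le r_1v'(r_1)\le CA,\qquad mE_w(r_1)\le\Bigl(\frac{bA}{4K}\Bigr)^m .
\end{equation}

\emph{Step 2: the uncoupled stage.} Outside $\cC$ the energy $E_w$ is nonincreasing. Thus, for $r\ge r_1$ and as long as $v\ge bA/2$, we have $K|w|\le bA/4$ and $u\notin\cC$. During this time $(r^{d-1}v')'=-r^{d-1}v^{\mu-1}$. Integrating twice and using $d\ge3$, we obtain first $v\le CA$ and then
\[
v(r)\ge bA-o(A)-CA^{\mu-1}r^2 .
\]
Let $r_2=c_1A^{-(\mu-2)/2}$ with $c_1$ small. Then $r_2/r_1\to\infty$, and on $[r_1,r_2]$ we have $v>bA/2$ and $u\notin\cC$. By \eqref{eq:Py} and \eqref{eq:r1},
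\begin{equation}\label{eq:Pv}
P_v(r_2)=P_v(r_1)+\frac\lambda\mu\int_{r_1}^{r_2}v^\mu r^{d-1}\,dr\ge-CA^\beta+2c_2A^\lambda\ge c_2A^\lambda .
\end{equation}

\emph{Step 3: decay of $w$.} We treat the cases $|w|\ge1$ and $|w|\le1$ separately and apply Young's inequality. With $\gamma=2\beta/(m-2)$, this yields
\[
\alpha r^{d-1}|w\cdot w'|\le\tfrac12r^dE_w+C_1\bigl(r^{-\gamma}+r^{d-2}\bigr).
\]
Hence $Q=P_w+C_1(r^{-\gamma}+r^{d-2})$ satisfies $Q\ge\frac12r^dE_w$. Since $r_0^{-\gamma}=A^\beta$, we have $Q(r_1)\le CA^\beta$. By \eqref{eq:Py} and \eqref{eq:star},
\[
Q'\le\frac{2\beta}rQ+Cr^{d-3}+r^{d-1}|f_2|\,|rw'+\alpha w| .
\]
Assume $\beta\le\frac1{10}$ and put $\Lambda=A^{5\beta}$. For $r_1\le r\le\Lambda$ we have $(r/r_1)^{2\beta}\le C(\Lambda A^2)^{2\beta}\le C\Lambda$. In this range Gr\"onwall's inequality gives
\begin{equation}\label{eq:gron}
r^dE_w(r)\le C\Lambda\Bigl(\Lambda^{d-2}+\int_{r_1}^rs^{d-1}|f_2|\,|sw'+\alpha w|\,ds\Bigr).
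\end{equation}

Let $r_3\le\Lambda$ be the largest number such that
\begin{equation}\label{eq:boot}
r^dE_w(r)\le\Lambda^d\qquad\text{on }[r_1,r_3].
\end{equation}
Since $f_2=0$ on $[r_1,r_2]$, estimate \eqref{eq:gron} shows that $r_3>r_2$. Set
\[
S=\{r\in[r_2,r_3]:u(r)\in\cC\}.
\]

We write $X\preceq Y$ if $X\le\Lambda^NY$ for large $A$, with an exponent $N$ depending only on $d$. Constants and factors $\log A$ are absorbed by this notation. It is used finitely many times, here and in Appendix~\ref{app}. We fix $\beta$, in terms of $d$ and $\mu$ only, so small that every exponent $N$ which occurs satisfies
\begin{equation}\label{eq:beta}
\Lambda^N=o(A^{\lambda/\mu}).
\end{equation}

On $[r_2,r_3]$ we have $A^{-2}\le r\le\Lambda$, hence $r^{\pm\beta}\le\Lambda$. On $S$, \eqref{eq:boot} gives $|w|^m\le m\Lambda^dr^{-d}$. Since $d/m=\alpha+\beta/m$ and $d=2\alpha+2$, it follows that
\begin{equation}\label{eq:onS}
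r^\alpha\bigl(|v|+|w|\bigr)+r^{\alpha+1}|w'|+r^{\alpha+2}\bigl(|f_1|+|f_2|\bigr)\preceq1\qquad\text{on }S .
\end{equation}
In Appendix~\ref{app} we deduce from \eqref{eq:Pv} and \eqref{eq:onS} that
\begin{subequations}
\begin{align}
r^dE_v(r)&\ge c_3A^\lambda\qquad\text{on }[r_2,r_3],\label{eq:Ev}\\
\int_S\frac{dr}r&\preceq A^{-\lambda/\mu}.\label{eq:occ}
\end{align}
\end{subequations}

By \eqref{eq:onS}, \eqref{eq:occ} and \eqref{eq:beta}, the integral in \eqref{eq:gron} is at most $1$ for $r\le r_3$. Thus $r^dE_w\le C\Lambda^{d-1}$ on $[r_1,r_3]$. This improves \eqref{eq:boot}, so $r_3=\Lambda$ and
\[
E_w(\Lambda)\le C/\Lambda<1/m .
\]
Now $W\ge1/m$ on $\{|w|\ge1\}$, and $E_w$ is nonincreasing while $|w|<1$. Hence $|w|<1$ on $[\Lambda,\infty)$, which proves (a).

\emph{Step 4: proof of (b).} Let $G=G_0$, and suppose that $v(\bar r)=v'(\bar r)=0$ and $|w(\bar r)|\ge2$ for some $\bar r>0$. We know that $v>0$ on $[r_1,r_2]$, that $E_v>0$ on $[r_2,\Lambda]$, and that $|w|<1$ afterwards. Therefore $\bar r<r_1$.

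For $0\le v\le CA$ we have $V'(v)\le CA^{\mu-2}v$. We multiply the equation for $v$ by $v_+$ and integrate over the ball $B_{\bar r}\subset\R^d$. By \eqref{eq:sign},
\[
\int_{B_{\bar r}}|\nabla v_+|^2\le CA^{\mu-2}\int_{B_{\bar r}}v_+^2 .
\]
Since $A^{\mu-2}r_1^2\to0$, Poincar\'e's inequality forces $v\le0$ on $[0,\bar r]$. But then \eqref{eq:int} and \eqref{eq:sign} give $v'(\bar r)>0$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

We fix $\mu$ and $m$ as in Theorem~\ref{thm:trap}. In both examples we choose a point $c$ outside the channel and an admissible potential such that $G(u)=G(c)-\frac k2|u-c|^2$ near $c$, with $k>0$. For any $\varepsilon>0$, the potential
\begin{equation}\label{eq:norm}
\hat G(z)=\frac{G(c+\varepsilon z)-G(c)}{k\varepsilon^2}
\end{equation}
is then normalized. The formula $u(r)=c+\varepsilon z(\sqrt k\,r)$ relates the regular solutions for $G$ and $\hat G$.

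The function $F(z)=\hat G(z)+\frac12|z|^2$ is smooth and satisfies (F1) and (F2). By \eqref{eq:ARc}, it satisfies (F3) for every $\theta\in(2,\mu)$. By Theorem~\ref{thm:trap}(a), the initial values of its bound states form a bounded set.

\subsection{Example~\ref{ex:AR}: finitely many bound states}\label{sec:AR}

We first arrange (F4). Let $c=(0,w_c)$ with $|w_c|=3$, write $z=u-c$, and fix $\theta_0\in(2,\mu)$. By \eqref{eq:ARc} there is $L>G_0(c)$ such that
\[
z\cdot\nabla G_0-\theta_0G_0+2L\ge1+|z|^2\qquad\text{on }\R^q .
\]
Put $k=2L+2$, $\theta=\min\{\theta_0,2+2/k\}$ and $F_1=G_0-L+\frac k2|z|^2$. Then $F_1<0$ near $z=0$, $F_1\ge1$ for $|z|\ge1$, and $z\cdot\nabla F_1\ge\theta F_1+1$ everywhere. The potential
\[
G=F_1\psi(F_1)-\tfrac k2|z|^2+L
\]
equals $G_0$ for $|z|\ge1$, so it is admissible. With $\varepsilon=1$ in \eqref{eq:norm} we obtain $F=k^{-1}F_1\psi(F_1)$, and
\[
z\cdot\nabla F\ge\theta F+k^{-1}\psi(F_1).
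\]
Thus (F4) holds, with strict inequalities wherever $F>0$. It implies \eqref{eq:N}. Indeed, $\hat G$ is coercive, and at a critical point $z\ne0$ we have $|z|^2=z\cdot\nabla F\ge\theta F$, hence $\hat G(z)<0$.

It remains to make the bound states isolated by a small perturbation. Let $O$ be the open set of those $z$ for which $F(z)>0$ and $c+z$ lies outside the channel. For $h_1,\dots,h_n\in C_c^\infty(O)$ and small $t\in\R^n$, put
\[
\hat G_t=\hat G+\sum_{i=1}^nt_ih_i .
\]
These potentials are normalized with the same $\eta$, and they come from $K$-admissible potentials with a common $K$. The corresponding functions $F_t$ still satisfy (F1)--(F4). Let $\cA_t$ be the set of initial values of the regular solutions for $\hat G_t$ which tend to $0$.

Each $\cA_t$ is compact, and for small $t$ it lies in any given neighbourhood of $\cA_0$. To see this, let $t_j\to t$ and $a_j\in\cA_{t_j}$. By Theorem~\ref{thm:trap}(a), a subsequence of $a_j$ converges to some $a$. The solution for $\hat G_t$ starting at $a$ has nonnegative energy, so $a\in\cA_t$ by Proposition~\ref{prop:capture}.

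Furthermore, $\cA_0\setminus\{0\}\subset O$. Indeed, for $a\in\cA_0\setminus\{0\}$ we have $\hat G(a)\ge0$, so $F(a)>0$. Also, a solution which starts in the channel stays there, by \eqref{eq:Ey} and uniqueness.

Fix $a\in\cA_0$ and let $z$ be its solution, captured at $\rho$. For nearby initial values and potentials, Proposition~\ref{prop:capture}(a) says that convergence to $0$ is equivalent to the vanishing of
\[
\Phi=z'(\rho)-\frac{\cK'(\rho)}{\cK(\rho)}z(\rho)\in\R^q .
\]

\begin{lemma}\label{lem:trans}
The derivatives of $\Phi$ with respect to the initial value and to perturbations $h\in C_c^\infty(O)$ of the potential span $\R^q$.
\end{lemma}

\begin{proof}
Let $p$ be orthogonal to all these derivatives. Put
\[
\mathcal L=\frac{d^2}{dr^2}+\frac{d-1}r\frac d{dr}+D^2\hat G(z).
\]
Let $\varphi$ solve $\mathcal L\varphi=0$ on $(0,\rho]$ with $\varphi(\rho)=p$ and $\varphi'(\rho)=p\,\cK'(\rho)/\cK(\rho)$. A variation $y$ of $z$ is regular at $0$ and solves $\mathcal Ly=-\nabla h(z)$. By the choice of $p$, the Wronskian $r^{d-1}(y'\cdot\varphi-y\cdot\varphi')$ vanishes at $\rho$.

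Take first $h=0$. The Wronskian is a symplectic form on the $2q$-dimensional space of solutions of $\mathcal Ly=0$, and the regular solutions form a Lagrangian subspace. Hence $\varphi$ is regular at $0$. If $a=0$, then $\varphi$ is a multiple of both $\cI$ and $\cK$, so $p=0$.

Let $a\ne0$. Then $\nabla\hat G(a)\ne0$, because $z$ is not constant. Integrating the derivative of the Wronskian gives
\[
\int_0^\rho\nabla h(z(r))\cdot\varphi(r)\,r^{d-1}\,dr=0\qquad\text{for all }h\in C_c^\infty(O).
\]
We take $h=\delta h_0((\cdot-a)/\delta)$ with $h_0\in C_c^\infty(\R^q)$, and let $\delta\to0$. We have $z(r)=a-\frac{r^2}{2d}\nabla\hat G(a)+o(r^2)$, so \eqref{eq:energy} gives $\hat G(z(r))\le\hat G(a)-C^{-1}\min(r,1)^2$. Thus only $r=O(\sqrt\delta)$ contributes to the integral. With $\nu=-\nabla\hat G(a)/|\nabla\hat G(a)|$, rescaling leads to
\[
\varphi(0)\cdot\int_0^\infty\nabla h_0(s\nu)\,s^\alpha\,ds=0 .
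\]
The component of this integral along $\nu$ is $-\alpha\int_0^\infty h_0(s\nu)s^{\alpha-1}\,ds$. The other components involve only derivatives of $h_0$ normal to the ray. The integral can therefore be any vector of $\R^q$. Hence $\varphi(0)=0$, so $\varphi\equiv0$ and $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AR}]
By Lemma~\ref{lem:trans} and the compactness of $\cA_0$, we can choose $h_1,\dots,h_n$ and a finite open cover of $\cA_0$ with the following property. On each set of the cover, and for small $t$, the set $\cA_t$ is given by $\Phi(a,t)=0$ for a smooth submersion $\Phi$ with values in $\R^q$. For small $t$ these open sets also cover $\cA_t$.

We apply Sard's theorem to the projections of the manifolds $\{\Phi=0\}$ to the $t$-variable. For almost every small $t$, zero is then a regular value of each $\Phi(\cdot,t)$. For such $t$ the compact set $\cA_t$ is discrete, hence finite, and $F_t$ is the required function.
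\end{proof}

\subsection{Example~\ref{ex:one}: exactly one bound state}\label{sec:one}

Given $\theta$, we choose $\mu\in(\theta,2^*)$. Let $A_0$ be the constant of Theorem~\ref{thm:trap} for $K=2$. Take $c=(0,w_c)$ with $|w_c|\ge2$ so large that $G_0(c)>\max_{|u|\le A_0}G_0$. A regular solution for $G_0$ which reaches $c$ has $G_0(a)\ge G_0(c)$, hence $|a|>A_0$. By Theorem~\ref{thm:trap}(b),
\begin{equation}\label{eq:norest}
\text{no regular solution for $G_0$ has $(u,u')=(c,0)$ at some $r>0$.}
\end{equation}
Write $\nabla G_0(c)=\kappa e$ with $\kappa>0$ and $|e|=1$. We will place a very small bump on the graph of $G_0$ at $c$. We first study such a bump on an affine potential.

Choose $g\in C^\infty([-1,\infty))$ with
\[
g(\xi)=-\xi\ \text{ on }[-1,1],\qquad g<0\ \text{ on }(0,2),\qquad g(\xi)=\phi(\log(\xi/2))\ \text{ on }[2,\infty).
\]
Here $\phi$ is smooth, concave and nondecreasing, with $\phi(s)=s$ near $0$ and $\phi(s)=1$ for large $s$. Define
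\[
\omega(s)=\int_s^\infty\bigl(1-g(s'-1)\bigr)\,ds',\qquad\Gamma(z)=e\cdot z+\omega(|z+e|)-\omega(1).
\]
The function $\omega$ is nonincreasing, vanishes for large $s$, and satisfies $\omega'(s)=-s$ on $[0,2]$. Hence $\Gamma$ is smooth and normalized, with $\eta=1$, and $\nabla\Gamma=e$ outside a compact set. The critical points of $\Gamma$ are $0$ and $2e$, and $\Gamma(2e)<0$. Thus $\Gamma$ satisfies \eqref{eq:N}.

\begin{lemma}\label{lem:model}
The potential $\Gamma$ has exactly one bound state.
\end{lemma}

\begin{proof}
Write a bound state as $z=\xi e+\zeta$ with $\zeta\perp e$. Since $\zeta\cdot\nabla\Gamma(z)\le0$, the function $|\zeta|^2$ is subharmonic. It tends to zero at infinity, so $\zeta\equiv0$. Since $e\cdot\nabla\Gamma(\xi e)>0$ for $\xi<0$, the function $\xi$ has no negative minimum. The bound states are therefore the nonzero, nonnegative radial solutions of $\Delta\xi+g(\xi)=0$ which tend to zero.

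For $d\ge3$, Berestycki and Lions \cite{BL1} prove that such a solution exists provided $g(0)=0$, $g'(0)<0$, $\limsup_{\xi\to\infty}g(\xi)/\xi^{2^*-1}\le0$, and $\int_0^{\xi_0}g>0$ for some $\xi_0>0$. Our $g$ satisfies these conditions.

For $d\ge3$, Serrin and Tang \cite{ST} prove that there is at most one such solution provided $g$ is continuous and, for some $\xi_1>0$, the following holds: $g\le0$ on $(0,\xi_1]$, while on $(\xi_1,\infty)$ the function $g$ is positive and $C^1$ and $\xi g'/g$ is nonincreasing. This is the case with $\xi_1=2$, because $\xi g'/g=\phi'/\phi$.
\end{proof}

Let $\ell(u)=G_0(c)+\kappa e\cdot(u-c)$. For small $\delta>0$ define
\[
G_\delta(u)=G_0(u)+\Bigl(1-\psi\Bigl(\frac{|u-c|}\delta-1\Bigr)\Bigr)\bigl(\ell(u)-G_0(u)\bigr)+\kappa\delta^2\,\omega\Bigl(\Bigl|\frac{u-c}{\delta^2}+e\Bigr|\Bigr).
\]
The second term is supported in $|u-c|\le2\delta$ and has gradient $O(\delta)$. The third is supported in $|u-c|\le C\delta^2$ and has uniformly bounded gradient. So all $G_\delta$ are $K$-admissible for one $K$.

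We apply \eqref{eq:norm} with $\varepsilon=\delta^2$ and $k=\kappa/\delta^2$, and find
\begin{equation}\label{eq:exact}
\hat G_\delta(z)=\Gamma(z)\qquad\text{for }|z|\le1/\delta .
\end{equation}
For small $\delta$ the critical points of $G_\delta$ are $c$, $c+2\delta^2e$ and $0$, and the last two lie below the level $G_\delta(c)$. This gives the final assertion of Theorem~\ref{thm:one}.

The gradients $\nabla G_\delta$ do not converge at $c$, so we need the following observation in order to pass to the limit.

\begin{lemma}\label{lem:limit}
Let $G\in C^2(\R^q)$, and suppose that $\nabla G_j\to\nabla G$ locally uniformly on $\R^q\setminus\{p\}$. Let $u_j$ be regular solutions for $G_j$ with $\sup_{j,r}|\nabla G_j(u_j(r))|<\infty$ and $u_j(0)\to a\ne p$. Assume that the regular solution $u$ for $G$ with $u(0)=a$ is global and that $(u,u')$ never equals $(p,0)$. Then $u_j\to u$ in $C^1_{\rm loc}([0,\infty))$.
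\end{lemma}

\begin{proof}
By \eqref{eq:int}, the functions $u_j''$ are uniformly bounded. Let $\tilde u$ be the $C^1_{\rm loc}$ limit of a subsequence. Let $T\in(0,\infty]$ be the first radius at which $(\tilde u,\tilde u')=(p,0)$. On $[0,T)$ the zeros of $\tilde u-p$ are isolated. Dominated convergence in \eqref{eq:int} then gives $\tilde u=u$ on $[0,T)$. Hence $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By \eqref{eq:exact}, the bound state of $\Gamma$ is a bound state of $\hat G_\delta$ for small $\delta$. We show that there is no other.

Let $\delta_j\to0$, and let $u_j$ be nonconstant regular solutions for $G_{\delta_j}$ which converge to $c$. Their energies are everywhere at least $G_{\delta_j}(c)$. By Theorem~\ref{thm:trap}(a), we may assume that $a_j=u_j(0)\to a$. By \eqref{eq:energy}, the $u_j$ are uniformly bounded, and so are $\nabla G_{\delta_j}(u_j)$. Put $s_j=|a_j-c|$. After passing to a subsequence, we are in one of three cases.

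Suppose first that $a\ne c$. By \eqref{eq:norest} and Lemma~\ref{lem:limit}, $u_j$ converges to a regular solution for $G_0$ whose energy is everywhere at least $G_0(c)>0$. This contradicts Lemma~\ref{lem:diss}, since $0$ is the only critical value of $G_0$.

Suppose next that $s_j\to0$ and $s_j/\delta_j^2\to\infty$. The functions $s_j^{-1}\bigl(u_j(\sqrt{s_j/\kappa}\,r)-c\bigr)$ are regular solutions of nonnegative energy for the potentials
\[
\frac{G_{\delta_j}(c+s_jz)-G_{\delta_j}(c)}{\kappa s_j}.
\]
These potentials converge locally uniformly to $e\cdot z$, and their gradients converge locally uniformly away from $z=0$. By Lemma~\ref{lem:limit}, a subsequence of the solutions converges to $z_0-\frac{r^2}{2d}e$ with $|z_0|=1$. The energy of this limit is $e\cdot z_0-\frac{d-1}{2d^2}r^2$. It becomes negative, which is again a contradiction.

It remains to treat the case where $s_j/\delta_j^2$ is bounded. Let $z_j$ be the bound state of $\hat G_{\delta_j}$ which corresponds to $u_j$. By \eqref{eq:exact}, a subsequence converges in $C^1_{\rm loc}$ to a regular solution for $\Gamma$ of nonnegative energy. By Proposition~\ref{prop:capture}(b), this limit is captured at some $\rho$, and hence so is $z_j$ for large $j$. Proposition~\ref{prop:capture}(a) then gives $|z_j|<1$ on $[\rho,\infty)$.

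Thus the $z_j$ are uniformly bounded on $[0,\infty)$. By \eqref{eq:exact} they are bound states of $\Gamma$ for large $j$, and by Lemma~\ref{lem:model} they coincide with the one already found. Consequently $F=\hat G_\delta+\frac12|z|^2$ has the required properties for every sufficiently small $\delta$.
\end{proof}

\appendix

\section{The occupation time bound}\label{app}

Here we prove \eqref{eq:Ev} and \eqref{eq:occ}, keeping the notation of the proof of Theorem~\ref{thm:trap}. All radii lie in $[r_2,r_3]$, so that $r\le\Lambda$. Since $\mu>2$, condition \eqref{eq:beta} also gives $\Lambda^N=o(A^{\lambda/2})$.

We begin with a lower bound for $P_v$. We have $d\,V-\alpha vV'\ge-C$ on $\R$, and
\[
\bigl(r^\alpha(rv'+\alpha v)\bigr)^2=2P_v-2r^dV+\alpha^2(r^\alpha v)^2 .
\]
As long as $P_v\ge1$, estimate \eqref{eq:onS} therefore gives $r^\alpha|rv'+\alpha v|\preceq\sqrt{P_v}$ on $S$. Since $f_1=0$ outside $S$, we obtain from \eqref{eq:Py} that
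\[
-rP_v'\le Cr^d+r^{\alpha+2}|f_1|\cdot r^\alpha|rv'+\alpha v|\preceq\sqrt{P_v}.
\]
Hence $\sqrt{P_v(r_2)}-\sqrt{P_v(r)}\preceq\log(r_3/r_2)\preceq1$. Together with \eqref{eq:Pv}, this proves that $P_v\ge\frac12c_2A^\lambda$ on $[r_2,r_3]$.

Next, put $y=A^{-\lambda}r^dE_v$. We have $|v|\le1+(mE_v)^{1/\mu}$ and $\alpha-d/\mu=-\lambda/\mu$. Since $r_2\le r\le\Lambda$, it follows that
\[
r^\alpha|v|\le\Lambda^\alpha+C(A^\lambda y)^{1/\mu}r_2^{-\lambda/\mu}\le CA^{\lambda/2}\bigl(1+y^{1/\mu}\bigr).
\]
Therefore
\[
\tfrac12c_2\le A^{-\lambda}P_v\le y+C\sqrt y\,\bigl(1+y^{1/\mu}\bigr).
\]
So $y$ is bounded below by a positive constant, which is \eqref{eq:Ev}.

Finally, fix $\rho\in[r_2,r_3]$, and let $J=[\rho,2\rho]\cap[r_2,r_3]$ and $\mathcal E=E_v(\rho)$. By \eqref{eq:onS} and \eqref{eq:Ev}, we have $r|f_1|=o(\sqrt{E_v})$. Then \eqref{eq:Ey} gives $|E_v'|\le2dE_v/r$, so that
\[
4^{-d}\mathcal E\le E_v\le4^d\mathcal E\qquad\text{on }J .
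\]
By \eqref{eq:onS}, on $S\cap J$ we have $|v|\le h$, where $h=\Lambda^{N_0}\rho^{-\alpha}$ and $N_0$ depends only on $d$. Put $M=\mathcal E^{1/\mu}$. From $\mathcal E\ge c_3A^\lambda\rho^{-d}$ and $\rho\le\Lambda$ we get
\begin{equation}\label{eq:small}
\frac{1+h^m}{\mathcal E}\preceq A^{-\lambda},\qquad\frac h{\rho\sqrt{\mathcal E}}\preceq A^{-\lambda/2},\qquad\frac hM\preceq A^{-\lambda/\mu}.
\end{equation}
All three quantities tend to zero by \eqref{eq:beta}.

Let $T=\{r\in J:|v(r)|\le h\}$. On $T$ we have $V(v)\le1+h^m=o(\mathcal E)$, so $|v'|\ge C^{-1}\sqrt{\mathcal E}$. Thus $v$ is strictly monotone on each component of $T$, and each component has length at most $Ch/\sqrt{\mathcal E}$.

In the gaps between consecutive components, the sign of $v$ alternates. A gap with $v>h$ contains a zero of $v'$. At that point $V(v)\ge4^{-d}\mathcal E$, and hence $v\ge M/C$. Since $h=o(M)$ and $|v'|\le C\sqrt{\mathcal E}$, such a gap has length at least $M/(C\sqrt{\mathcal E})$. It follows that $T$ has at most $C(1+\rho\sqrt{\mathcal E}/M)$ components. By \eqref{eq:small},
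\[
\int_{S\cap J}\frac{dr}r\le\frac{|T|}\rho\le C\Bigl(\frac h{\rho\sqrt{\mathcal E}}+\frac hM\Bigr)\preceq A^{-\lambda/\mu}.
\]
The interval $[r_2,r_3]$ is covered by $O(\log A)$ intervals $J$. This proves \eqref{eq:occ}.

\end{document}
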